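\documentclass[a4paper,11pt]{article}
\usepackage[scale=0.76]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\normalfont(\roman*)}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fc}{\mathfrak c}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\de}{\mathrm d}
\newcommand{\tO}{\widetilde O}
\newcommand{\tm}{t_{\rm meet}^\pi}
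\newcommand{\tr}{t_{\rm rel}}

\title{Exact consensus times for the voter model\\ on the hyperbolic graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the voter model on the giant component of a hyperbolic random graph with $\alpha\in(1/2,1)$, where a vertex $v$ updates at rate $\de(v)^\varphi$. Fernley and Hirsch found the order of the expected consensus time for $\varphi\geq0$. We find its exact asymptotics, and the limit law of the consensus time, for every real $\varphi$. There are two new phase transitions. Below $\varphi=0$ the mean-field order is wrong by a power of $n$. The Wright--Fisher limit nevertheless holds down to and including $\varphi=1-2\alpha$, where the consensus order is $n^{2\alpha-1}(\log n)^{3-2\alpha}$. Below that value the limit comes from coalescing chains trapped at the largest hubs. The main tool is a weighted Poincar\'e inequality, with which we compute the capacity of the meeting set.
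\end{abstract}

\section{Introduction and results}

In the voter model \cite{CS,HL} every vertex of a graph holds one of two opinions and repeatedly replaces it by that of a random neighbour. On a scale-free network the time needed for agreement can depend on a few vertices of very large degree, and on how often they update. We determine this time asymptotically for the network model of Krioukov et al.\ \cite{KPKVB}.

\begin{definition}[Hyperbolic random graph]
Let $\alpha\in(1/2,1)$, $\nu>0$ and $R:=2\log(n/\nu)$. The vertices form a Poisson process in the hyperbolic plane, with intensity in polar coordinates
\[
\frac n{2\pi}\,\frac{\alpha\sinh(\alpha r)}{\cosh(\alpha R)-1}\,\de r\,\de\vartheta,\qquad 0\leq r<R.
\]
Vertices at hyperbolic distance less than $R$ are joined. We write $\cG=(V,E)$ for the largest component and $M_q:=\sum_{v\in V}\de(v)^q$ for its degree moments.
\end{definition}

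\begin{definition}[Degree-dependent voter model \cite{FO}]
Let $\varphi\in\R$. In the process $\xi_t\in\{0,1\}^V$, a vertex $v$ copies each of its neighbours at rate $\de(v)^{\varphi-1}$. The initial law $\mu_u$ makes the opinions independent with mean $u\in(0,1)$, and $T_{\rm cons}$ is the first time at which $\xi_t$ is constant.
\end{definition}

The model is dual to coalescing copies of the walk $X$ which jumps from $v$ to each neighbour at rate $\de(v)^{\varphi-1}$. This walk is reversible with respect to $\pi(v)\propto\de(v)^{1-\varphi}$. Let $T_{\rm meet}$ be the meeting time of two independent copies and put $\tm:=\e_{\pi\otimes\pi}T_{\rm meet}$. Our time scale is
\begin{equation}\label{eq:tn}
t_n:=\begin{cases}
n,&\varphi>2-2\alpha,\\
n/\log n,&\varphi=2-2\alpha,\\
n^{2-1/\alpha+\varphi/(2\alpha)},&0\leq\varphi<2-2\alpha,\\
n^{2-1/\alpha+\varphi(1-\alpha)/\alpha},&1-2\alpha<\varphi<0,\\
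n^{2\alpha-1}(\log n)^{3-2\alpha},&\varphi=1-2\alpha,\\
n^{2\alpha-2+(1-\varphi)/(2\alpha)}(\log n)^{1-2\alpha},&\varphi<1-2\alpha.
\end{cases}
\end{equation}
The first three lines come from the result that we improve.

\begin{theorem}[Fernley and Hirsch \cite{FH}]
For $\varphi\geq0$, the ratio $\e_{\mu_u}(T_{\rm cons}\mid\cG)/t_n$ and its reciprocal are tight. For $\varphi\geq2-2\alpha$ both are bounded by a constant with high probability.
\end{theorem}

Let $\tau_u$ be the absorption time of the Wright--Fisher diffusion with generator $\frac12x(1-x)\partial_x^2$, started at $u$. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit-rate Poisson process on $(0,\infty)$. The main theorem is the following.

\begin{theorem}\label{thm:main}
Fix $\alpha\in(1/2,1)$, $\nu>0$, $u\in(0,1)$ and any $\varphi\in\R$. The conditional law of $T_{\rm cons}/t_n$ given $\cG$ converges in distribution, jointly with all its moments, to a random law on $(0,\infty)$.
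\begin{enumerate}
\item If $\varphi\geq1-2\alpha$, the limit is the law of $Y\tau_u$ given $Y$, where $Y$ is the variable \eqref{eq:Y}, taken independent of $\tau_u$. In particular
\[
\frac{\e_{\mu_u}(T_{\rm cons}\mid\cG)}{t_n}\xrightarrow{\ d\ }2\Big(u\log\frac1u+(1-u)\log\frac1{1-u}\Big)Y.
\]
Moreover $\tm/t_n\to Y$ in distribution, and the density $Z_t:=\sum_v\pi(v)\xi_t(v)$, with time measured in units of $\tm$, converges to the Wright--Fisher diffusion.
\item If $\varphi<1-2\alpha$, the limit is a function of $(\Gamma_i)$. It is determined, through \eqref{eq:Hk}, by coalescing copies of the Markov chain on $\mathbb N$ with resolvent \eqref{eq:resolvent}.
\end{enumerate}
\end{theorem}

To describe $Y$, and throughout the proofs, we use
\[
a:=2\alpha\in(1,2),\qquad\theta:=1-\varphi,\qquad\beta:=\frac\nu\pi,\qquad\kappa:=\frac{2\beta a}{a-1},\qquad\Sigma(q):=\sum_{i\geq1}\Gamma_i^{-q}.
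\]
For $q>1$ the variable $\Sigma(q)$ is positive stable with index $1/q$. The local limit $\cG_\infty$ of the graph \cite{FM,HHM} has as vertices a Poisson process on $\R\times(1,\infty)$ of intensity $aw^{-a-1}\de x\,\de w$ and a root $o=(0,W)$, where $\p(W>w)=w^{-a}$. Two vertices are joined when $|x-x'|<\beta ww'$. For $\theta<a$ put $\bar m:=\e(\de(o)^\theta;\,o\leftrightarrow\infty)$. Let ${\rm esc}$ be the probability, given $\cG_\infty$, that two independent dual walks from $o$ separate and never meet again. Then
\begin{equation}\label{eq:Y}
Y:=\begin{cases}
\bar m^2\big/\big[2\,\e(\de(o)^{\theta+1}{\rm esc};\,o\leftrightarrow\infty)\big],&\theta<a-1,\\[2pt]
\bar m^2\big/\big[2\kappa^a\big],&\theta=a-1,\\[2pt]
\bar m^2\big/\big[2\kappa^{\theta+1}\Sigma((\theta+1)/a)\big],&a-1<\theta<1,\\[2pt]
J\bar m^2\big/\big[\kappa^2\Sigma(2/a)\big],&\theta=1,\\[2pt]
J\bar m^2\big/\big[\kappa^\theta\beta^a\Sigma(1+\theta(2-a)/a)\big],&1<\theta<a,\\[2pt]
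J\kappa^a\big/\big[\beta^a(2-a)^{a-1}\Sigma(3-a)\big],&\theta=a.
\end{cases}
\end{equation}
The constant $J\in(0,\infty)$ is the integral of a squared return probability, defined in Section~\ref{sec:hubs}. For $1<\theta<a$ it has the closed form
\begin{equation}\label{eq:J}
J=\frac{a\cot(\pi/(2a))}{\sin(\pi(a-1))}\Big(\frac{a\sin(\pi/a)}{2\pi}\Big)^a\Big(\frac{\kappa^\theta}{\bar m}\Big)^{a-1}.
\end{equation}

The heterogeneous mean-field approximation of \cite{SAR} predicts $\tm\approx M_\theta^2/(2M_{\theta+1})$. This turns out to be asymptotically exact precisely when $0<\varphi\leq2-2\alpha$. For the classical model, $\varphi=0$, it misses a factor $2J>1$. For every $\varphi<0$ it misses a power of $n$, so the range treated in \cite{FH} is the whole range on which the mean-field order is correct.

Here is a heuristic explanation. A walker waits at a hub of degree $d$ for a time $d^{\theta-1}$, and an excursion from the hub outlasts $t$ with probability about $t^{-(a-1)/a}$. When $\theta>1$, one walker therefore usually returns before the other has left, and the pair needs about $d^{(\theta-1)(a-1)}$ attempts to separate. At $\theta=a$ the required excursions are so long that they use other long edges of the graph, whose density carries a logarithm. For $\theta>a$ the measure $\pi$ concentrates on a bounded number of hubs. The limit chain is then a K-process, as for trap models \cite{FoMa,JLT}. Hartung and M\"onch \cite{HM} obtained a related voter model on the complete graph with heavy-tailed waiting times.

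As in \cite{FH}, we treat two walkers as an electrical network. To identify constants we replace flows by functional inequalities, which compare a function on $\cG$ with a step function on the boundary circle. They are built on a version of the tilings in \cite{FM,MS,KSS}. The Wright--Fisher limit of the density then follows from a theorem of Chen, Choi and Cox \cite{CCC}. That limit does not by itself control the absorption time, and the general criterion of Oliveira \cite{O13} requires $t_{\rm mix}\max_v\pi(v)\to0$ at $\varphi=0$, which fails here. We use instead a variant of the coalescence bound of Kanade, Mallmann-Trenn and Sauerwald \cite{KMS}.

\subsection{Asymptotic notation}\label{sec:notation}

Limits are as $n\to\infty$. Inequalities about the graph hold with high probability, simultaneously for all functions appearing in them. For random variables, $\sim$ means that the ratio tends to one in probability. Constants $c,C$ depend only on fixed parameters, and $\tO$ hides a fixed power of $\log n$. From Section~\ref{sec:long} on, constants in bounds on the realised graph may be random, provided that $C$ and $1/c$ are tight.

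We apply statements about deterministic sequences of chains to $\cG$ by the subsequence principle. By Skorokhod's theorem, along a further subsequence of any subsequence we may assume that countably many given tight variables converge almost surely, and that countably many given high-probability events hold eventually.

\subsection{The voter model}

Put $m(v):=\de(v)^\theta$, $M:=M_\theta$ and $\pi_*:=\min_v\pi(v)$, and let $\tr$ be the relaxation time. Define
\[
\|f\|^2:=\sum_vm(v)f(v)^2,\qquad\cE(f):=\sum_{vy\in E}(f(v)-f(y))^2,\qquad\cE^\lambda(f):=\cE(f)+\lambda\|f\|^2.
\]
Let $P_t$ be the semigroup of the walk, $p_t(v,y):=P_t(v,y)/m(y)$ and $g_\lambda:=\int_0^\infty e^{-\lambda t}p_t\,\de t$. The function $p_t(v,v)$ is decreasing and convex in $t$, and
\begin{equation}\label{eq:green}
1/g_\lambda(v,v)=\min\{\cE^\lambda(f):f(v)=1\},\qquad p_t(v,v)\leq3t^{-1}g_{1/t}(v,v).
\end{equation}
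The corresponding form for two walkers is
\[
\cE_\times^\lambda(\Phi):=\sum_vm(v)\big(\cE(\Phi(\cdot,v))+\cE(\Phi(v,\cdot))\big)+\lambda\sum_{v,y}m(v)m(y)\Phi(v,y)^2.
\]
For $A\subseteq V$, the capacity $\cC_\lambda(A)$ is its minimum subject to $\Phi(v,v)=1$ for all $v\in A$. Capacity is increasing and subadditive in $A$. If $T_A^\times$ is the first meeting time in $A$ and $G_\lambda(v,y):=\int_0^\infty e^{-\lambda t}p_t(v,y)^2\de t$, the Dirichlet and Thomson principles give
\begin{equation}\label{eq:cap}
\cC_\lambda(A)=\lambda M^2\,\e_{\pi\otimes\pi}e^{-\lambda T_A^\times}=\max_\omega\frac{\omega(A)^2}{\sum_{v,y}\omega(v)\omega(y)G_\lambda(v,y)},
\end{equation}
where $\omega$ ranges over nonzero measures on $A$. We also use \cite[Proposition~3.23]{AF}, which for the product chain says that
\begin{equation}\label{eq:AB}
\sup_t\big|\p_{\pi\otimes\pi}(T_{\rm meet}>t)-e^{-t/\tm}\big|\leq\tr/\tm.
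\end{equation}

The next three results concern any deterministic sequence of such chains with $|V|\to\infty$.

\begin{lemma}[Meeting time from capacity]\label{lem:meet}
If $\lambda\tr\to0$ and $\cC_\lambda(V)=o(\lambda M^2)$, then $\tm\sim M^2/\cC_\lambda(V)$.
\end{lemma}

\begin{proof}
By \eqref{eq:cap} and Jensen's inequality, $\lambda\tm\to\infty$. Integrating \eqref{eq:AB} gives
\[
\cC_\lambda(V)/(\lambda M^2)=(1+\lambda\tm)^{-1}+O(\tr/\tm)\sim(\lambda\tm)^{-1}.\qedhere
\]
\end{proof}

Start one coalescing walker at every vertex. Let $N_t$ be the number left at time $t$, and $T_{\rm coal}$ the first time at which $N_t=1$.

\begin{lemma}[From densities to consensus]\label{lem:cons}
Suppose that, for some time scale $s_n$,
\begin{enumerate}
\item $\e T_{\rm coal}=O(s_n)$;
\item $\lim_{\varepsilon\downarrow0}\limsup_n\max_{\pi(A)\leq\varepsilon}\p(\text{some walker is in $A$ at time }\delta s_n)=0$ for each $\delta>0$;
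\item $\e_{\mu_u}\big(Z_{ts_n}^k+(1-Z_{ts_n})^k\big)\to H_k(t)$ for all $k\geq1$ and $t>0$.
\end{enumerate}
Then $T_{\rm cons}/s_n$ converges in law and in all moments. The limiting distribution function equals $\lim_kH_k$ at its continuity points.
\end{lemma}

\begin{proof}
By duality, the probability in (ii) is the probability that an opinion held on $A$ survives for time $\delta s_n$. Write $\chi$ for its maximum over $\pi(A)\leq\varepsilon$. Splitting according to whether $Z_{ts_n}\in(\varepsilon,1-\varepsilon)$ gives
\[
\p(T_{\rm cons}\leq ts_n)\leq\e\big(Z_{ts_n}^k+(1-Z_{ts_n})^k\big)\leq\p(T_{\rm cons}\leq(t+\delta)s_n)+2(1-\varepsilon)^k+\chi.
\]
Let $n\to\infty$, $k\to\infty$, $\varepsilon\to0$ and $\delta\to0$ in this order. From any configuration the consensus time is dominated by $T_{\rm coal}$, so (i) and the Markov property give uniform exponential tails for $T_{\rm cons}/s_n$.
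\end{proof}

\begin{proposition}[Wright--Fisher criterion]\label{prop:WF}
Put $\tau:=2\tr\log\pi_*^{-1}$. Suppose that $\tau=o(\tm)$ and that, for some $t_0=o(\tm)$,
\[
(\tau/\tm)^{1/2}\log\e N_{t_0}\to0.
\]
Then $(Z_{t\tm})_{t\geq0}$ converges to the Wright--Fisher diffusion, and $T_{\rm cons}/\tm\to\tau_u$ in law and in all moments.
\end{proposition}

\begin{proof}
Let $p:=\p_{\pi\otimes\pi}(T_{\rm meet}\leq\tau)$. By \eqref{eq:AB}, $p\sim\tau/\tm\to0$, and clearly $\sum_v\pi(v)^2\leq p$. For $t\geq\tau$ we have $|P_t(v,y)/\pi(y)-1|\leq\pi_*$. By \cite[Theorem~2.2(i)]{CCC}, the conditions $\sum\pi(v)^2\to0$ and $t_{\rm mix}/\tm\to0$ imply the asserted convergence of $Z$ in Skorokhod space. It remains to check (i) and (ii) of Lemma~\ref{lem:cons}.

\emph{Triple coalescence.} From any configuration, duality gives ${\rm Var}(Z_\tau)\leq p$. So the martingale $Z$ has $\e\langle Z\rangle_\tau\leq p$, and the Markov property gives $\e\langle Z\rangle_\tau^2\leq2p^2$. Its jumps are at most $\max\pi\leq p^{1/2}$. By the Burkholder--Rosenthal inequality,
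\[
\e(Z_\tau-Z_0)^4\leq C\big(\e\langle Z\rangle_\tau^2+\max\pi^4\big)\leq Cp^2.
\]
Under $\mu_{1/3}$ we also have $\e(Z_0-\frac13)^4\leq Cp^2$, so $\e|Z_\tau-\frac13|^3\leq Cp^{3/2}$. By duality, $\e(Z_\tau-\frac13)^3$ is $2/27$ times the probability that three stationary walkers have all coalesced by time $\tau$. Given a stationary path on $[0,\tau]$, let $h$ be the conditional probability that an independent stationary walk meets it. We have shown that
\[
\e h=p,\qquad\e h^2\leq Cp^{3/2}.
\]

\emph{Loss of walkers.} Following \cite{O12,KMS}, colour $k\geq2$ walkers red and blue, with at least $k/3$ of each colour. Suppress all coalescence, except that a blue walker is removed on meeting a red one during $[\tau,2\tau]$. This can only increase the number of survivors: let each true walker follow a coloured one, and switch to the red one at a removal. A given blue walker is removed with probability at least $c\,\e\min(1,kh)$. For $j:=\min(k,c'p^{-1/2})$ with $c'$ small,
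\[
\e\min(1,kh)\geq j\,\e h-j^2\e h^2\geq jp/2.
\]
Thus the expected loss in time $2\tau$ is at least $\gamma(k):=cpk\min(k,p^{-1/2})$.

Fix $K\geq1$. While $N_t>K$, the sum $\sum_{K/2<k\leq N_t}1/\gamma(k)$ decreases in expectation by at least $1/2$ in each period $2\tau$. The expected time to reach at most $K$ walkers is therefore at most
\[
t_0+\frac{C\tau}p\Big(\frac1K+p^{1/2}(1+\log\e N_{t_0})\Big)\leq\Big(\frac CK+o(1)\Big)\tm.
\]
Taking $K=1$ gives (i). Taking $K$ large gives (ii), since after a further time at least $\tau$ each remaining walker lies in $A$ with probability at most $2\pi(A)$.
\end{proof}

\subsection{The hyperbolic graph}

Give the vertex $v=(r,\vartheta)$ the \emph{weight} $w_v:=e^{(R-r)/2}$ and the \emph{position} $x_v:=n\vartheta/(2\pi)\in\T:=\R/n\mathbb Z$. We say that $v$ is \emph{over} $B\subseteq\T$ if $x_v\in B$. We discard all points of weight above $\bar w:=n^{1/a}\log n$; with high probability there are none. The remaining points have intensity $(1+o(1))aw^{-a-1}\de x\,\de w$. By the law of cosines, adjacency means $2\sinh r\sinh r'\sin^2((\vartheta-\vartheta')/2)<\cosh R-\cosh(r-r')$. Since now $r,r'\geq cR$, this reads
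\begin{equation}\label{eq:adj}
\frac n\pi\sin\frac{\pi|x_v-x_y|}n<(1+o(1))\beta w_vw_y,
\end{equation}
where $|\cdot|$ is distance on $\T$. The left side, the chord length, lies between $\frac2\pi|x_v-x_y|$ and $|x_v-x_y|$. Both $o(1)$ terms are uniform. We write $v_1,v_2,\dots$ for the vertices in decreasing order of weight.

Chernoff's bound, Mecke's formula and a union bound give the following.
\begin{itemize}
\item[(G1)] For every arc $I$ and $s\geq1$, at most $C(|I|s^{-a}+\log n)$ vertices over $I$ have weight at least $s$. Their number is $(1+o(1))|I|s^{-a}$ if $|I|s^{-a}\geq\log^2n$.
\item[(G2)] Every vertex has $\de(v)\leq C(w_v+\log n)$, and $\de(v)=(1+o(1))\kappa w_v$ if $w_v\geq\log^2n$. For every $D\geq1$, it has at most $C(w_v^aD^{1-a}+\log n)$ neighbours at distance more than $D$.
\end{itemize}
All estimates of this subsection remain valid if one vertex with $w^a\asymp n$ is added to the process.

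The \emph{dyadic arcs} are obtained by repeatedly bisecting $\T$, and their lengths $n2^{-j}$ are the \emph{dyadic lengths}. Put $A_0:=4+4/\beta$. The \emph{tile} of a dyadic arc $I$ of length $\ell\geq1$ is
\[
T_I:=\{v\text{ over }I:A_0\sqrt\ell\leq w_v<A_0\sqrt{2\ell}\}.
\]
By \eqref{eq:adj},
\begin{equation}\label{eq:tileadj}
z\in T_I\text{ is adjacent to every }v\neq z\text{ with }|x_v-x_z|\leq3w_v\sqrt\ell.
\end{equation}
In particular $T_I$ is a clique, completely joined to the tiles of the parent and of the two neighbours of $I$. Call $I$ \emph{full} if $|T_I|\geq\frac12\e|T_I|$. Since $\e|T_I|\asymp\ell^{1-a/2}$, this fails with probability at most $\exp(-c\ell^{1-a/2})$.

Let $f_I$ be the average of $f$ on $T_I$. Let $\cE_B(f)$ be the part of $\cE(f)$ from edges with an endpoint over $B$. Jensen's inequality on the edges between a tile and its parent tile gives
\begin{equation}\label{eq:tree}
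\sum_I|I|^{2-a}(f_I-f_{I'})^2\leq C\cE_B(f),
\end{equation}
where the sum is over full arcs $I$ with $T_I\subseteq V$ and with full parent $I'\subseteq B$.

Let $I^*$ be the union of $I$ and its two neighbours. A vertex over a dyadic arc $I$ of length $\ell\in[1,n/8]$ is \emph{$\ell$-regular} if $I$, its two neighbours and all its ancestors are full, and at most $6\ell$ vertices are over $I^*$. The expected proportion of irregular vertices tends to zero as $\ell\to\infty$, uniformly in $n$. Fix a dyadic length $\ell_0\asymp(\log n)^{4/(2-a)}$. With high probability all dyadic arcs of length at least $\ell_0$ are full and all vertices are $\ell_0$-regular. The next proof is a crossing argument of the kind used in \cite{FM,MS}.

\begin{lemma}[Reaching a tile]\label{lem:reach}
Let $v$ be $\ell$-regular, over the dyadic arc $I$ of length $\ell$. If its component has more than $6\ell$ vertices, then it contains $T_\T$, and
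\[
(f(v)-f_I)^2\leq12\ell\,\cE_{I^*}(f),\qquad(f_I-f_\T)^2\leq C\ell^{a-2}\cE(f).
\]
In particular, with high probability $\cG$ is the component of $T_\T$.
\end{lemma}

\begin{proof}
Choose $z^-,z^+$ in the tiles of the neighbours of $I$. Some path from $v$ leaves the arc between $z^-$ and $z^+$ that contains $I$. Let $yy'$ be its first edge to do so, with $y$ inside. The shorter arc from $y$ to $y'$ contains the position of some $z\in\{z^-,z^+\}$. If $w_z\geq2\min(w_y,w_{y'})$, then by \eqref{eq:adj} $z$ is equal or adjacent to the heavier of $y,y'$. Otherwise $w_y\geq\sqrt\ell$, and $z$ is adjacent to $y$ by \eqref{eq:tileadj}. So $v$ is joined to each vertex of $T_I$ by a path all of whose edges have an endpoint over $I^*$. A shortest such path has at most $12\ell$ edges, which gives the first bound. The second follows by summing \eqref{eq:tree} over the ancestors of $I$.
\end{proof}

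For a dyadic length $L\geq\ell_0$, let $F_L$ be the function on $\T$ equal to $f_I$ on each dyadic arc $I$ of length $L$. Summing \eqref{eq:tree} over scales gives, for $\ell_0\leq\ell\leq L$ and such an arc $I$,
\begin{equation}\label{eq:steps}
\int_I(F_\ell-F_L)^2\leq CL^{a-1}\cE_I(f),\qquad\sup(F_\ell-F_L)^2\leq C\ell^{a-2}\cE(f).
\end{equation}

\begin{proposition}[Weighted Poincar\'e inequality]\label{prop:poinc}
For every dyadic length $L\geq\ell_0$,
\begin{equation}\label{eq:poinc}
\sum_{v\in V}(w_v^a\wedge L)\big(f(v)-F_L(x_v)\big)^2\leq\tO(L^{a-1})\,\cE(f),
\end{equation}
where the power of $\log n$ depends only on $a$. Also $(f(v)-f_\T)^2\leq\tO(w_v^{-a(2-a)})\cE(f)$ for all $v\in V$.
\end{proposition}

\begin{proof}
Let $\ell=\ell(v)$ be the largest dyadic length at most $w_v^a\wedge L$, and $\ell'$ the largest at most $\ell^{2-2/a}$. If $\ell'<\ell_0$, then $\ell=\tO(1)$, and we redefine $\ell:=\ell_0$. Let $I$ be the dyadic arc of length $\ell$ containing $x_v$. We claim that
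\begin{equation}\label{eq:onevertex}
(f(v)-f_I)^2\leq\tO(\ell^{a-2})\cE_{I^*}(f).
\end{equation}
In the redefined case this is Lemma~\ref{lem:reach}. Otherwise $3w_v\sqrt{\ell'}\geq\ell$, so $v$ is joined to the tiles of all dyadic subarcs of $I$ of length $\ell'$. These are full, and $(\ell/\ell')\ell'^{\,1-a/2}\asymp\ell^{2-a}$. By Jensen's inequality, the squared difference between $f(v)$ and the average of $F_{\ell'}$ on $I$ is at most $C\ell^{a-2}\cE_I(f)$. By \eqref{eq:steps} the same bound holds between that average and $f_I$. This proves \eqref{eq:onevertex}.

By (G1), $\tO(1)$ vertices with $\ell(v)=\ell$ lie over each arc of length $\ell$, and they have $w_v^a\wedge L=\tO(\ell)$. Their total contribution to \eqref{eq:poinc} is therefore at most
\[
\tO(\ell^{a-1})\cE(f)+\tO(1)\int_\T(F_\ell-F_L)^2.
\]
Apply \eqref{eq:steps} and sum over the $O(\log n)$ values of $\ell$. The last assertion follows from \eqref{eq:onevertex} and the second bound in \eqref{eq:steps}, with $L=n$.
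\end{proof}

The first bound below goes back to Kiwi and Mitsche \cite{KM} for $\theta=1$, and to \cite{FH} for $\theta<1$.

\begin{corollary}[Relaxation bound]\label{cor:rel}
If $\theta\leq a$, then $\tr=\tO(n^{a-1})$. If moreover $\lambda\leq n^{1-a-c}$ for a fixed $c>0$, then
\[
f_\T^2\leq\frac{2\cE^\lambda(f)}{\lambda M},\qquad g_\lambda(v,v)\leq\tO(w_v^{-a(2-a)})+\frac4{\lambda M}.
\]
\end{corollary}

\begin{proof}
By (G2), $m(v)=\tO(w_v^a\wedge n)$. So \eqref{eq:poinc} gives $\|f-f_\T\|^2\leq\tO(n^{a-1})\cE(f)$. Now use $Mf_\T^2\leq2\|f\|^2+2\|f-f_\T\|^2$, the last assertion of Proposition~\ref{prop:poinc}, and \eqref{eq:green}.
\end{proof}

We also need a bound near a hub that loses no logarithm. Its proof adapts the flow through live descendants in \cite{FH}.

\begin{lemma}[Hub inequality]\label{lem:hub}
Fix $\varepsilon>0$. Let $w_v\geq n^\varepsilon$ and $1\leq s\leq\min(w_v^{a-1},n/w_v)$, and let $B$ be the arc of radius $sw_v$ about $x_v$. Then
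\[
f(v)^2\leq\frac C{w_v}\Big(s^{a-1}\cE_B(f)+\frac1s\sum_{y\in V\text{ over }B}f(y)^2\Big).
\]
\end{lemma}

\begin{proof}
Choose a dyadic length $\ell_*\asymp1$ so large that the probabilities of not being full, summed over dyadic lengths at least $\ell_*$, total at most $1/4$. A dyadic subarc $I_0\subseteq I$ of length $\ell_*$ is \emph{live} if all dyadic arcs from $I_0$ up to $I$ are full. Call $I$ \emph{good} if at least half of its subarcs of length $\ell_*$ are live. Disjoint arcs are good independently, each with probability at least $1/2$. So in every run of at least $\log^2n$ consecutive dyadic arcs of equal length, at least a quarter are good.

Let $\ell\asymp s^2$ be a dyadic length at least $\max(s^2,\ell_*)$. Since $w_v/s\geq n^{\varepsilon(2-a)}$, the arc $B$ contains at least $cw_v/s$ good arcs $I$ of length $\ell$. For each of them $v$ is joined to all of $T_I$, so $(f(v)-f_I)^2\leq Cs^{a-2}\cE_I(f)$.

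Write $f_I$ as $f_{I_0}$ plus increments along the ancestors of $I_0$, and average over live $I_0$. The increment at an arc $I_1$ gets a coefficient at most $2|I_1|/\ell$, and $\sum_{I_1}(|I_1|/\ell)^2|I_1|^{a-2}\leq C\ell^{a-2}$. By \eqref{eq:tree} and Cauchy--Schwarz,
\[
f_I^2\leq C\ell^{a-2}\cE_I(f)+\frac C\ell\sum_{y\in V\text{ over }I}f(y)^2.
\]
Combine the two bounds, using $\ell^{a-2}\leq s^{a-2}$, and average over the good arcs in $B$.
\end{proof}

\section{Proofs of the main theorem}

Put
\[
\lambda_n:=n^{1-a-\eta}\ \text{ if }\theta<a,\qquad\lambda_n:=n^{1-a}/\log n\ \text{ if }\theta=a,\qquad\lambda_n:=1/t_n\ \text{ if }\theta>a.
\]
For $\theta<a$ the exponent of $n$ in \eqref{eq:tn} exceeds $a-1$, and we choose $\eta>0$ so small that $\lambda_nt_n\geq n^\eta$. For $\theta=a$ we have $\lambda_nt_n=(\log n)^{2-a}\to\infty$. Most of the work goes into the following statement.

\begin{theorem}[Capacity of the meeting set]\label{thm:cap}
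If $\theta\leq a$, then $Y\in(0,\infty)$ almost surely, and $M^2/(t_n\cC_{\lambda_n}(V))\to Y$ in distribution.
\end{theorem}

It is proved in Sections~\ref{sec:typical}--\ref{sec:hubs}. We first deduce from it the Wright--Fisher part of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\varphi\geq1-2\alpha$]
We have $\lambda_n\tr\to0$, by Corollary~\ref{cor:rel} if $\theta<a$ and by Lemma~\ref{lem:sharp} if $\theta=a$. So Lemma~\ref{lem:meet} and Theorem~\ref{thm:cap} give $\tm/t_n\to Y$. Now apply Proposition~\ref{prop:WF}, noting that $\log\pi_*^{-1}=O(\log n)$. If $\theta<a$, then $\tau/\tm$ is polynomially small and $t_0=0$ works. If $\theta=a$, then $\tau/\tm=O((\log n)^{a-2})$, and Lemma~\ref{lem:initial} supplies $t_0=o(t_n)$ with $\log\e N_{t_0}=O(\log\log n)$. Finally $\e\tau_u=-2u\log u-2(1-u)\log(1-u)$.
\end{proof}

\subsection{Escape from typical vertices}\label{sec:typical}

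\begin{proof}[Proof of Theorem~\ref{thm:cap} for $\theta<a-1$]
Write $\lambda=\lambda_n$ and fix $\gamma\in(0,1)$. The equilibrium measure of the diagonal at killing rate $\gamma$ is
\[
e_\gamma(v):=\gamma m(v)^2+2m(v)\sum_{y:\,vy\in E}\big(1-\e_{v,y}e^{-\gamma T_{\rm meet}}\big)\leq3m(v)\de(v).
\]
It has total mass $\cC_\gamma(V)$ and satisfies $G_\gamma e_\gamma=1$.

The walk on $\cG_\infty$ does not explode. Indeed, the graph seen from its jump chain is stationary under the degree-biased law, so by Poincar\'e recurrence the chain makes infinitely many visits to vertices of degree $\de(o)$. Stopping the walks on leaving a large ball therefore approximates $e_\gamma(v)$ by local functions. As $\theta+1<a$, Lemma~\ref{lem:local} gives $\cC_\gamma(V)/n\to c_\gamma:=\e(e_\gamma(o);\,o\leftrightarrow\infty)$. As $\gamma\downarrow0$,
\[
c_\gamma\downarrow c_0:=2\,\e(\de(o)^{\theta+1}{\rm esc};\,o\leftrightarrow\infty).
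\]
Since $\cC_\lambda\leq\cC_\gamma$ for large $n$, we get $\cC_\lambda(V)\leq(c_0+o(1))n$.

For the lower bound, let $V_\ell$ be the set of $\ell$-regular vertices of $\cG$, for a dyadic length $\ell$ within a factor two of a large constant. Lemma~\ref{lem:reach} and Corollary~\ref{cor:rel} show that, for $v\in V_\ell$ over $I$,
\begin{equation}\label{eq:reg}
f_I^2\leq C\ell^{a-2}\cE^{\lambda/2}(f),\qquad g_{\lambda/2}(v,v)\leq C\ell.
\end{equation}
Let $\phi_j$ be orthonormal eigenfunctions of the walk, with $\cE(\phi_j)=\Lambda_j$. Then
\[
K(v):=g_{\lambda/2}(v,v)-g_{\gamma/2}(v,v)=\sum_jk_j\phi_j(v)^2,\qquad k_j:=\frac1{\Lambda_j+\lambda/2}-\frac1{\Lambda_j+\gamma/2}.
\]
Split $\phi_j(v)$ into $(\phi_j)_I$ and the remainder. The first bound in \eqref{eq:reg} gives $\sum_jk_j(\phi_j)_I^2\leq C\ell^{a-2}$, and Lemma~\ref{lem:reach} controls the remainder. Hence
\[
\sum_{v\in V_\ell}K(v)\leq C\ell^{a-2}n+C\ell^2\sum_jk_j\Lambda_j.
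\]
For any second bounded dyadic length $\ell'$,
\[
\sum_jk_j\Lambda_j\leq\sum_j\frac{\gamma/2}{\Lambda_j+\gamma/2}=\sum_v\frac\gamma2m(v)g_{\gamma/2}(v,v)\leq|V\setminus V_{\ell'}|+C\gamma\ell'M,
\]
because each term of the sum over $v$ is at most one. So $n^{-1}\sum_{V_\ell}K(v)\to0$ in probability when $n\to\infty$, $\gamma\to0$ and $\ell\to\infty$, in this order.

Let $\omega$ be $e_\gamma$ restricted to $A:=\{v\in V_\ell:\de(v)\leq k\}$, so that $\omega\leq3km$. Since $\sum_ym(y)p_t(v,y)^2=p_{2t}(v,v)$ and $m\leq k$ on $A$,
\[
\sum_{v,y}\omega(v)\omega(y)G_\lambda(v,y)\leq\omega(A)+9k^3\sum_{v\in V_\ell}K(v).
\]
By \eqref{eq:cap}, $\cC_\lambda(V)\geq\omega(A)-9k^3\sum_{V_\ell}K(v)$. Take the limits above and then let $k\to\infty$. This gives $\cC_\lambda(V)/n\to c_0$.

Finally, the choice $\omega=m$ on $V_\ell$ in \eqref{eq:cap}, together with \eqref{eq:reg}, gives $\cC_\lambda(V)\geq m(V_\ell)/(C\ell)$. So $c_0>0$, and $M\sim\bar mn$ completes the proof.
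\end{proof}

\subsection{Certain escape}

\begin{proof}[Proof of Theorem~\ref{thm:cap} for $a-1\leq\theta<1$]
Write $\lambda=\lambda_n$. By Proposition~\ref{prop:moments} it suffices to show that $\cC_\lambda(V)\sim2M_{\theta+1}$. The indicator of the diagonal gives $\cC_\lambda(V)\leq(2+\lambda)M_{\theta+1}$.

Put $\omega(v):=2m(v)\de(v)$ and $S:=\{v:w_v\geq n^\varepsilon\}$. For $v\in S$ let $\mathcal N_v$ be the set of its neighbours within distance $w_v\log n$, and $U_v$ the uniform law on $\mathcal N_v$. By (G2), $|\mathcal N_v|=(1+o(1))\de(v)$. Let $\Phi=1$ on the diagonal. Writing a measure as an argument to denote an average, we have $\omega(S)=R_1+R_2+R_3$, where
\begin{align*}
R_1&:=\sum_{v\in S}\omega(v)\big[\Phi(v,v)-\tfrac12\Phi(U_v,v)-\tfrac12\Phi(v,U_v)\big],\\
R_2&:=\sum_{v\in S}\omega(v)\big[\tfrac12\Phi(U_v,v)+\tfrac12\Phi(v,U_v)-\Phi(U_v,U_v)\big],\qquad R_3:=\sum_{v\in S}\omega(v)\Phi(U_v,U_v).
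\end{align*}
The product edges used in $R_1$ are distinct and have conductance $m(v)$. Each edge used in $R_2$ occurs at most twice and has conductance at least one. By Cauchy--Schwarz and $\theta<1$,
\[
\frac{R_1^2}{\cE^\lambda_\times(\Phi)}\leq\sum_{v\in S}\frac{\omega(v)^2}{2m(v)|\mathcal N_v|}=(1+o(1))\omega(S),\qquad\frac{R_2^2}{\cE^\lambda_\times(\Phi)}\leq C\sum_{v\in S}m(v)^2=o(\omega(S)).
\]

Split $R_3$ into the $O(\log n)$ classes $S'=\{v\in S:w\leq w_v<2w\}$. The matrix $A_t:=(p_t(U_v,U_y))_{v,y\in S'}$ is positive semidefinite and decreasing in $t$. The square of the contribution of $S'$, divided by $\cE_\times^\lambda(\Phi)$, is at most
\begin{equation}\label{eq:R3}
\int_0^\infty e^{-\lambda t}\sum_{v,y\in S'}\omega(v)\omega(y)A_t(v,y)^2\,\de t\leq Cw^{2\theta+2}\int_0^\infty e^{-\lambda t}\|A_t\|_{\rm op}\operatorname{tr}A_t\,\de t.
\end{equation}
Here $\|A_t\|_{\rm op}=\sup_{\|f\|=1}\sum_{v\in S'}(P_{t/2}f)(U_v)^2$. By (G1), the arcs of radius $w_v^a$ about the vertices of $S'$ cover each point $O(\log n)$ times. Jensen's inequality therefore gives $\|A_0\|_{\rm op}=\tO(1/w)$.

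Let $t_1$ be the largest $t$ for which Lemma~\ref{lem:hub} applies with $s=t^{1/a}$ to all of $S'$. Since $\sum_{S'}(h(U_v)-h(v))^2\leq C\cE(h)/w$, that lemma gives
\[
\sum_{v\in S'}h(U_v)^2\leq\tO(w^{-1}t^{1-1/a})\,\cE^{1/t}(h),\qquad1\leq t\leq t_1.
\]
As $\cE^{1/t}(P_{t/2}f)\leq2\|f\|^2/t$, we get $\|A_t\|_{\rm op}=\tO(w^{-1}t^{-1/a})$ in this range. So the part $t\leq t_1$ of the last integral in \eqref{eq:R3} is $\tO(|S'|w^{-2})$.

For $t\geq t_1$ we have $\|A_t\|_{\rm op}\leq\|A_{t_1}\|_{\rm op}=\tO(w^{-a})$. Also $g_\lambda(U_v,U_v)\leq2g_\lambda(v,v)+C/w$. By Corollary~\ref{cor:rel} and $a(3-a)>2$, the part $t\geq t_1$ is $\tO(|S'|)(w^{-2}+w^{-a}/(\lambda n))$. Thus \eqref{eq:R3} is at most
\[
\tO(\omega(S'))\Big(w^{\theta-1}+\frac{w^{\theta+1-a}}{\lambda n}\Big)\leq\tO(\omega(S))\Big(n^{-\varepsilon(1-\theta)}+\frac1{\lambda t_n}\Big).
\]
Hence $R_3^2=o(\omega(S))\cE^\lambda_\times(\Phi)$, and so $\cE^\lambda_\times(\Phi)\geq(1-o(1))\omega(S)$. By Proposition~\ref{prop:moments}, $\omega(S)\geq(1-2\varepsilon)2M_{\theta+1}$. Let $\varepsilon\to0$.
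\end{proof}

\subsection{Long edges}\label{sec:long}

In this subsection $\theta\geq a$, and we need estimates with the correct power of $\log n$. Fix a large constant $b$ and then a much larger constant $b'$. Put $D:=n/\log^bn$ and let $L\asymp n/\log^{b'}n$ be a dyadic length. Given $f$, write $F:=F_L$, and let $\bar F$ be the average of $F$ on $\T$. For an arc $B$ and a vertex $v$ define
\[
\cD_B:=\frac12\iint_{\substack{x,x'\in B\\|x-x'|>D}}\frac{(F(x)-F(x'))^2}{|x-x'|^a}\,\de x\,\de x',\qquad\cH_v:=(\beta w_v)^a\int_{|x-x_v|>D}\frac{(F(x)-f(v))^2}{|x-x_v|^a}\,\de x.
\]

\begin{lemma}[Energy of long edges]\label{lem:long}
We have
\begin{equation}\label{eq:long}
(1+o(1))\,\cE(f)\geq(2-a)\beta^a\log n\;\cD_\T+\sum_{v:\,w_v^a\geq D}\cH_v.
\end{equation}
\end{lemma}

\begin{proof}
Call $y$ \emph{light} if $w_y^a\leq L$, and consider only edges longer than $D/2$. An endpoint $y$ of such an edge has $w_y\geq cD/\bar w$. By (G2) it therefore lies in $\tO(w_y^an^{1-a})$ of them, with a power of $\log n$ independent of $b'$. Replace $f(y)$ by $F(x_y)$ at all light vertices. By \eqref{eq:poinc}, the change has energy at most $\tO((L/n)^{a-1})\cE(f)=o(\cE(f))$ on these edges. It remains to count edges.

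Let a vertex of weight $w$, with $w^a\geq n^{a-1}\log^{b'+3}n$, be at distance $z>D/2$ from a dyadic arc of length $L$. By \eqref{eq:adj} and (G1) it has at least $(1-o(1))L(\beta w/z)^a$ light neighbours over that arc. This gives the terms $\cH_v$. By (G1) again, the sum of $w^a$ over the vertices over one such arc with $n^{a-1}\log^{b'+3}n\leq w^a\leq L/\log^2n$ is $(2-a+o(1))L\log n$. So two arcs at distance $z$ are joined by at least $(2-a-o(1))\beta^aL^2z^{-a}\log n$ edges with light endpoints. This gives the first term.
\end{proof}

Write $\langle F\rangle_B$ for the average on an arc $B$. If $|B|\geq10D$, then for any $x,x'\in B$ at least half of $B$ is at distance more than $D$ from both. Comparing $F(x)$ and $F(x')$ through this set gives $\int_B(F-\langle F\rangle_B)^2\leq C|B|^{a-1}\cD_B$. Apply this to concentric arcs of doubling length and sum the differences of their averages, using $a<2$. For concentric arcs $B\subseteq B'\subseteq\T$ with $|B|\geq10D$ we obtain
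\begin{equation}\label{eq:hardy}
\int_B(F-\langle F\rangle_{B'})^2\leq C|B|^{a-1}\cD_{B'}.
\end{equation}

For $j\geq1$ put $S(j):=\{v\in V:w_v^a\geq n/j\}$, and let $j_*\asymp\log^{b-2}n$ be a power of two. By Poisson tail bounds summed over powers of two, for all $j\geq1$ we have $|S(j)|\leq Cj$, and at most $C\log(2j)$ members of $S(j)$ lie over any arc of length $n/j$. Recall that $C$ may now be random but tight.

\begin{lemma}[Poincar\'e inequalities at the hubs]\label{lem:sharp}
For $1\leq j\leq j_*$,
\begin{equation}\label{eq:class}
\sum_{v\in S(j)}(f(v)-\bar F)^2\leq Cj\log(2j)\,n^{a-2}\Big((j\log n)^{1-a}+\frac1{\log n}\Big)\cE(f).
\end{equation}
If $\theta=a$, then $\|f-\bar F\|^2\leq Cn^{a-1}\cE(f)$, so $\tr\leq Cn^{a-1}$. If $\theta>a$ and $\eta:=(\theta-a)/(2a)$, then for all $j\geq1$
\begin{equation}\label{eq:super}
\|f-\bar F\|^2\leq Ct_n\cE(f),\qquad\sum_{v\notin S(j)}m(v)(f(v)-\bar F)^2\leq Cj^{-\eta}t_n\cE(f).
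\end{equation}
\end{lemma}

\begin{proof}
For $v\in S(j)$ let $B\subset B'$ be the arcs centred at $x_v$ of lengths $r:=n/(j\log n)$ and $n/j$. Note that $r\gg D$. Compare both $f(v)$ and $\langle F\rangle_{B'}$ with the values of $F$ on the part of $B$ at distance more than $D$ from $x_v$. By \eqref{eq:hardy},
\[
(f(v)-\langle F\rangle_{B'})^2\leq\frac{Cr^{a-2}}{\log n}\big(\cH_v+\log n\;\cD_{B'}\big),\qquad(\langle F\rangle_{B'}-\bar F)^2\leq\frac jn\int_{B'}(F-\bar F)^2.
\]
The arcs $B'$ cover each point at most $C\log(2j)$ times. Sum over $v$, and use \eqref{eq:long} and its consequence $\int_\T(F-\bar F)^2\leq Cn^{a-1}\cE(f)/\log n$. This proves \eqref{eq:class}.

Split $S(j_*)$ into the classes $S(1)$ and $S(j)\setminus S(j/2)$, $j=2,4,\dots,j_*$. On class $j$ we have $m\leq C(n/j)^{\theta/a}$. By \eqref{eq:class} it contributes to $\|f-\bar F\|^2$ at most
\begin{equation}\label{eq:oneclass}
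Cj^{1-\theta/a}\log(2j)\,n^{\theta/a+a-2}(\log n)^{1-a}\cE(f).
\end{equation}

If $\theta=a$, these terms sum to $o(n^{a-1})\cE(f)$. Put $L':=n/j_*$. By \eqref{eq:poinc} and \eqref{eq:arcmass}, the vertices outside $S(j_*)$ contribute at most
\[
\tO(L'^{\,a-1})\cE(f)+C\log n\int_\T(F_{L'}-\bar F)^2.
\]
By \eqref{eq:steps} the integral is at most $C(L'^{\,a-1}+n^{a-1}/\log n)\cE(f)$. For $b$ large this proves the claim.

If $\theta>a$, use \eqref{eq:poinc} at scale $n$, together with $(f_\T-\bar F)^2\leq Cn^{a-2}\cE(f)$ and $\sum_vw_v^a=\tO(n)$. These give $\sum_vw_v^a(f(v)-\bar F)^2\leq\tO(n^{a-1})\cE(f)$. Outside $S(j)$ we have $m(v)\leq\tO((n/j)^{2\eta})w_v^a$, so the sum in \eqref{eq:super} is at most $\tO(j^{-2\eta})t_n\cE(f)$. The power of $\log n$ does not depend on $b$, so for $b$ large this settles $j\geq j_*$. Adding the terms \eqref{eq:oneclass} gives the rest of \eqref{eq:super}.
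\end{proof}

\begin{lemma}[Initial coalescence]\label{lem:initial}
If $\theta=a$ and $t_0:=n^{a-1}\log n\,(\log\log n)^2$, then $\e(N_{t_0}\mid\cG)=\tO(1)$.
\end{lemma}

\begin{proof}
Let $S:=S(j_*)$, so that $|S|\sim j_*$, and let $T_S$ be its hitting time. If $f$ vanishes on $S$, then \eqref{eq:class} gives $\bar F^2\leq Cn^{a-2}\cE(f)\log\log n/\log n$. Since $M\asymp n\log n$, Lemma~\ref{lem:sharp} gives $\|f\|^2\leq Cn^{a-1}\log\log n\;\cE(f)$. This bounds the Dirichlet eigenvalue from below, and so $M\,\p_\pi(T_S>t_0)\to0$.

Let $m(v)h_t(v)$ be the probability that $v$ holds a walker at time $t$. Bounding the arrival rate as if $v$ were always empty gives $m(v)\partial_th_t(v)\leq\sum_{y:\,vy\in E}(h_t(y)-h_t(v))$. Also $h_t\leq1/m\leq1$. By the maximum principle, $h_t(v)\leq1/\min_Sm+\p_v(T_S>t)$. Summing against $m$,
\[
\e(N_{t_0}\mid\cG)\leq M/\min_Sm+M\,\p_\pi(T_S>t_0)=\tO(1).\qedhere
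\]
\end{proof}

\subsection{Escape from the largest hubs}\label{sec:hubs}

Now let $\theta\geq1$. To a vertex $v$ of weight $w$ attach a length, a conductance and a time:
\[
r_v:=\begin{cases}w^\theta,&\theta<a,\\ w^a/((2-a)\log n),&\theta\geq a,\end{cases}\qquad
\fc_v:=\begin{cases}\kappa w,&\theta=1,\\ (\beta w)^ar_v^{1-a},&\theta>1,\end{cases}\qquad\sigma_v:=\frac{(\kappa w)^\theta}{\fc_v}.
\]
When $w^a\asymp n$, Proposition~\ref{prop:moments} and \eqref{eq:tn} give $m(v)\fc_v\asymp M^2/t_n$. We first show that only such vertices matter.

\begin{lemma}[Meeting away from the hubs]\label{lem:tail}
If $\theta\geq1$, then for each $\varepsilon>0$
\[
\lim_{K\to\infty}\limsup_n\p\big(\cC_{\lambda_n}(V\setminus\{v_1,\dots,v_K\})>\varepsilon M^2/t_n\big)=0.
\]
\end{lemma}

\begin{proof}
For $\theta=1$ use $\cC_{\lambda_n}(A)\leq3\sum_A\de(v)^2$ and Proposition~\ref{prop:moments}. Let $\theta>1$. If $\theta<a$ put $r:=n^{\theta/a}$ and choose $\zeta\in(\theta,a)$. If $\theta\geq a$ put $r:=n/\log n$ and choose $\zeta>a$. In both cases we can arrange that $\zeta(a-1)<\theta$. Put $C_n:=n^{1+\theta/a}r^{1-a}\asymp M^2/t_n$, and note that $\lambda_nn^{2\theta/a}\leq C_n$. It suffices to bound the capacity of the vertices of weight at most $s_0:=\delta n^{1/a}$, for small $\delta$.

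For $s_k:=2^{-k}s_0\geq1$, let $\ell^{(k)}$ be the largest dyadic length at most $r(s_kn^{-1/a})^\zeta$. \emph{Select} a dyadic arc of length $\ell^{(k)}$ at level $k$ if the largest weight over it, among weights at most $s_0$, lies in $(s_k/2,s_k]$. Each vertex of weight at most $s_0$ is over a selected arc: take the least $k$ for which its arc carries a weight in $(s_k/2,s_0]$. The choice of $\zeta$ gives
\[
\ell^{(k)}\leq s_k^\theta,\qquad\sum_k\ell^{(k)}s_k^{-a}\leq C/\log n.
\]
By the second bound and Mecke's formula, with high probability no vertex heavier than $s_0$ is over a selected arc.

Let $A$ be the set of vertices of $\cG$ over a selected arc $I$, and $\partial A$ its edge boundary. Write $\ell=\ell^{(k)}$ and $s=s_k$. The indicator of $A\times A$ gives
\[
\cC_{\lambda_n}(A)\leq2m(A)|\partial A|+\lambda_nm(A)^2.
\]
We bound $m(A)|\partial A|$ by the sum of $\de(z)^\theta$ over all $v,z,y$ over $I$ of weight at most $s$, with $w_v>s/2$, and all neighbours $y'$ of $y$ not over $I$. We compute its mean for a fixed arc $I$ by Mecke's formula, allowing $v,z,y$ to coincide. Given the other points, the sum over $z$ has mean at most $Cs^\theta+C\ell\int_1^sw^{\theta-a-1}\de w\leq Cs^\theta$. A point of weight $w$ at distance $x$ from $\T\setminus I$ has on average at most $Cw^ax^{1-a}$ neighbours outside, and this integrates over $I$ to $Cw^a\ell^{2-a}$. So the mean number of triples $(v,y,y')$ is at most $C\ell^{2-a}(1+\ell s^{-a}\log n)\leq C\ell^{2-a}$. In the same way $m(A)^2$ is bounded by a variable of mean at most $C\ell s^{2\theta-a}$.

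There are $n/\ell$ arcs at level $k$. So the total capacity is bounded, with high probability, by a variable of mean at most
\[
C\,C_n\sum_k\Big((s_kn^{-1/a})^{\theta-\zeta(a-1)}+(s_kn^{-1/a})^{2\theta-a}\Big)\leq C\delta^cC_n.\qedhere
\]
\end{proof}

We next define the limiting resolvent at a hub. For $\phi:\R\to\R$ and $s\geq0$ let
\[
\cQ(\phi):=\frac12\iint\frac{(\phi(x)-\phi(x'))^2}{|x-x'|^a}\,\de x\,\de x'+\int\frac{(1-\phi(x))^2}{|x|^a}\,\de x,\qquad\psi(s):=\inf_\phi\Big(\cQ(\phi)+s\int\phi^2\Big),
\]
where the infimum is over compactly supported Borel $\phi$ with values in $[0,1]$. The indicator of $[-1,1]$ shows that $\psi$ is finite. The proof of \eqref{eq:hardy} gives $\int_{-1}^1\phi^2\leq C\cQ(\phi)$ for such $\phi$, and also $\int_{-1}^1(1-\phi)^2\leq\cQ(\phi)$. Hence $\psi(0)>0$.

For $\theta=1$, give the root of $\cG_\infty$ a weight $W^*$ with density $(a-1)w^{-a}$, and let $U$ be independent and uniform on $(0,1)$. Join an extra vertex $\dagger$ to all vertices of weight above $UW^*$. Let $T_\dagger$ be its hitting time for the rate-one simple random walk from the root. Set
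\[
\Psi(s):=s+\begin{cases}1-\e e^{-sT_\dagger},&\theta=1,\\[2pt]
\dfrac{2\pi}{a\sin(\pi/a)}\,(s\bar m\kappa^{-\theta})^{1-1/a},&1<\theta<a,\\[8pt]
\psi(s/(2-a)),&\theta=a.\end{cases}
\]
Let $\cK_\lambda(v)\geq1/g_\lambda(v,v)$ be the minimum of $\cE^\lambda(f)$ over those $f$ with $f(v)=1$ that vanish at distance more than $n/\sqrt{\log n}$ from $x_v$.

\begin{proposition}[Resolvent at a hub]\label{prop:res}
Let $v=v_i$ for a fixed $i$.
\begin{enumerate}
\item If $1\leq\theta\leq a$ and $s>0$, then $1/g_{s/\sigma_v}(v,v)\sim\cK_{s/\sigma_v}(v)\sim\fc_v\Psi(s)$.
\item If $\theta>a$, then $\cK_0(v)\sim\psi(0)\fc_v$, and for each fixed $K$
\begin{equation}\label{eq:star}
(1+o(1))\,\cE(f)\geq\psi(0)\sum_{j\leq K}\fc_{v_j}(f(v_j)-\bar F)^2.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
By Mecke's formula, in the statements about one hub we may take $v$ to be a vertex added at position $0$, with a deterministic weight $w$ satisfying $w^a\asymp n$. We drop the subscript $v$, and in (i) we put $\lambda:=s/\sigma$.

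\emph{The case $\theta=1$.} Here
\[
1/g_s(v,v)=s\,\de(v)+\sum_{y:\,vy\in E}(1-\e_ye^{-sT_v}).
\]
The same formula gives $\cK_s(v)$ if the walk is killed beyond distance $n/\sqrt{\log n}$. Up to an error $(1+s)^{-k}$, each summand is determined by the ball of radius $k$ about $y$ in the graph without $v$, with the neighbours of $v$ marked. Under the normalised intensity of the neighbours $y$, the pair $(w_y,|x_y|/(\beta w))$ converges to $(W^*,UW^*)$. By \eqref{eq:adj}, a vertex at bounded distance from $y$ is marked exactly when its weight exceeds $(1+o(1))|x_y|/(\beta w)$. Two independently chosen neighbours are far apart. So the two-moment argument of Lemma~\ref{lem:local} shows that the average summand tends to $1-\e e^{-sT_\dagger}$, with or without the killing.

For $\theta>1$ we prove an upper bound on the mean of $\cK$ and a matching lower bound with high probability. Together these imply convergence in probability.

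\emph{Upper bounds.} Take $\phi$ as in the definition of $\psi$, with $\cQ(\phi)<\infty$. Put $f(v):=1$ and $f(y):=\phi(x_y/r)$ for $y\neq v$. The edges at $v$ have mean energy $(1+o(1))\fc\int(1-\phi)^2|x|^{-a}\de x$. The intensity of other edges between two positions at chord distance $z$ is at most
\[
(1+o(1))(\beta/z)^a\int_{1\vee z/(2\beta\bar w)}^{\bar w}\frac{a\,\de w'}{w'}.
\]
The integral is always $O(\log n)$, and is $(2-a+o(1))\log n$ when $z\asymp n/\log n$. If $\theta<a$, these edges have mean energy $O(r^{2-a}\log n)=o(\fc)$. If $\theta\geq a$, then
\begin{equation}\label{eq:balance}
(2-a)\beta^ar^{2-a}\log n=\fc,
\end{equation}
and dominated convergence gives $\e\,\cE(f)\leq(1+o(1))\fc\,\cQ(\phi)$. This is the upper bound in (ii).

If $\theta=a$, the mean mass per unit length is at most $(1+o(1))\kappa^a\log n$. So $\lambda\e\|f\|^2\leq(1+o(1))s\fc(1+\frac1{2-a}\int\phi^2)$, as required. If $\theta<a$, put $s':=s\bar m\kappa^{-\theta}$ and take $\phi(x)=(1+s'|x|^a)^{-1}$, cut off outside a large interval. Lemma~\ref{lem:local} gives $\lambda\e\|f\|^2\sim\fc(s+s'\int\phi^2)$. This $\phi$ attains the minimum in
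\begin{equation}\label{eq:pointwise}
\int_\R\min_{\phi\in\R}\Big(\frac{(1-\phi)^2}{|x|^a}+s'\phi^2\Big)\de x=\int_\R\frac{s'\,\de x}{1+s'|x|^a}=\Psi(s)-s,
\end{equation}
which gives the upper bound in this case.

\emph{Lower bound for $1<\theta<a$.} Here $\sigma\asymp(r/w)^a$ is a positive power of $n$, and is polynomially smaller than $r$. Choose a dyadic length $L_1\asymp\sigma^{1+\varepsilon}$, with $\varepsilon$ so small that $L_1^{a-1}/\sigma$ and $L_1/r$ are polynomially small. Fix $k$. Keep only the vertices $y$ with $w_y^a\leq L_1$ over those dyadic arcs $I$ of length $L_1$ that lie in $\{r/k\leq|x|\leq kr\}$.

A kept neighbour $y$ of $v$ has $w_y^a\geq c\sigma$, and every kept vertex has $m(y)=\tO(w_y^a)$. So by \eqref{eq:poinc} we may replace $f(y)$ by $f_I$, both on the edges from $v$ to kept vertices and in their part of $\lambda\|f\|^2$, at a cost $o(\cE^\lambda(f))$. By (G1), an arc at position $rx$ carries $(1+o(1))L_1(\fc/r)|x|^{-a}$ kept neighbours of $v$. By Lemma~\ref{lem:local} and Markov's inequality, all but a vanishing proportion of the arcs carry kept mass $(\bar m+o(1))L_1$. Summing over those arcs, for $f(v)=1$,
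\[
(1+o(1))\frac{\cE^\lambda(f)}\fc\geq s+\frac{L_1}r\sum_I\Big(\frac{(1-f_I)^2}{|x|^a}+s'f_I^2\Big).
\]
Minimise each term, and let $n\to\infty$ and then $k\to\infty$. By \eqref{eq:pointwise} the limit is $\Psi(s)$.

\emph{Lower bounds for $\theta\geq a$.} We first show that
\begin{equation}\label{eq:cutoff}
\cQ(\phi)+s\int\phi^2\geq\psi(s)\quad\text{whenever }\int_{-k}^k\phi^2=O(k^{a-1})\text{ as }k\to\infty.
\end{equation}
We may assume that the left side is finite. Let $\chi_k(x):=(1-|x|/k)_+$. The double integral in $\cQ(\phi\chi_k)$ is at most $C\cQ(\phi)+Ck^{1-a}\int_{-k}^k\phi^2$, which is bounded. So the increments of $\phi\chi_k$ converge weakly in $L^2(|x-x'|^{-a}\de x\,\de x')$ to those of $\phi$. By Mazur's lemma suitable convex combinations converge strongly, and the other terms converge by domination. Truncating to $[0,1]$ decreases every term. This proves \eqref{eq:cutoff}.

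We now argue along a deterministic sequence of graphs, as in Section~\ref{sec:notation}, with an arbitrary sequence of functions $f$. Put $\phi_n(x):=F(x_v+r_vx)$. Suppose that $f(v)\to h\neq0$ and that $\phi_n\to h\phi$ weakly in $L^2_{\rm loc}$. Let $B$ be the arc of radius $kr_v$ about $x_v$. By \eqref{eq:balance}, $D/r_v\to0$ and weak lower semicontinuity away from the singularities,
\begin{equation}\label{eq:lsc}
\lim_{k\to\infty}\liminf_n\frac{(2-a)\beta^a\log n\;\cD_B+\cH_v}{\fc_v}\geq h^2\cQ(\phi).
\end{equation}

For \eqref{eq:star}, normalise so that $\bar F=0$ and $\cE(f)=\fc_{v_1}$. At each of the $K$ hubs, $f(v)$ is bounded by \eqref{eq:class}, and $\int_{-k}^k\phi_n^2\leq Ck^{a-1}$ by \eqref{eq:long} and \eqref{eq:hardy}. So the limits above exist along subsequences, and hubs with $h=0$ can be ignored. The hubs have independent uniform positions, so their arcs $B$ are eventually disjoint. Now \eqref{eq:long}, \eqref{eq:lsc} and \eqref{eq:cutoff} give \eqref{eq:star}. The same argument applies to one added hub. The minimiser for $\cK_0(v)$ takes values in $[0,1]$ and so has $\bar F=o(1)$. This gives the lower bound on $\cK_0(v)$.

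For $\theta=a$, normalise so that $\cE^\lambda(f)=\fc$. By \eqref{eq:poinc}, replacing $f$ by $F$ on the light vertices changes $\lambda\|f\|^2$ by $o(\fc)$. So \eqref{eq:arcmass} gives
\[
\frac{\lambda\|f\|^2}\fc+o(1)\geq(1-o(1))\Big(sf(v)^2+\frac s{2-a}\int\phi_n^2\Big).
\]
Hence the limits again exist along subsequences, now with $\phi\in L^2$. By \eqref{eq:long}, \eqref{eq:lsc} and \eqref{eq:cutoff} we get $1\geq h^2\Psi(s)$, which is the required lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cap} for $1\leq\theta\leq a$]
Let $v=v_i$ and $\rho_n(t):=P_{\sigma_vt}(v,v)$. These functions are decreasing and convex, and by Proposition~\ref{prop:res} their Laplace transforms tend to $1/\Psi$. So they converge on $(0,\infty)$ to the function $\rho$ with Laplace transform $1/\Psi$. We define
\[
J:=\int_0^\infty\rho(t)^2\,\de t.
\]
We claim that
\begin{equation}\label{eq:dom}
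\rho_n(t)\leq Ct^{-1/a}+Cm(v)/M,\qquad t\geq1.
\end{equation}
If $\theta<a$, Lemma~\ref{lem:hub} and \eqref{eq:green} give $p_t(v,v)\leq Cw_v^{-1}t^{-1/a}$ for $1\leq t\leq cn^{a-1}$. By monotonicity $p_t(v,v)\leq C/n$ afterwards, and \eqref{eq:dom} follows. If $\theta=a$, Lemma~\ref{lem:sharp} gives $(f(v)-\pi(f))^2\leq C\cE(f)/\fc_v$. So the decreasing function $p_t(v,v)-1/M$ has integral at most $C/\fc_v$, which gives \eqref{eq:dom} even with $t^{-1}$.

Since $a<2$, we get $0<J<\infty$. The constant term in \eqref{eq:dom} contributes at most $C/(\lambda_nM^2)=o(1/(m(v)\fc_v))$ to $G_{\lambda_n}(v,v)$. As $\lambda_n\sigma_v\to0$, it follows that
\[
G_{\lambda_n}(v,v)\sim\frac J{m(v)\fc_v}.
\]

Let $v'=v_j$ with $j\neq i$, and put $\lambda:=1/\sigma_v$. Let $h:=g_\lambda(v,\cdot)/g_\lambda(v,v)$ be the minimiser in \eqref{eq:green}, and $f$ the minimiser for $\cK_\lambda(v)$. By orthogonality, $\cE^\lambda(f-h)=\cE^\lambda(f)-\cE^\lambda(h)=o(\fc_v)$. Since $f(v')=0$ and $\lambda m(v')\asymp\fc_v$, this forces $h(v')\to0$. For fixed $k$ we therefore have
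\[
\int_0^{k\sigma_v}p_t(v,v')^2\de t\leq e^kg_\lambda(v,v')/m(v)=o\big(1/(m(v)\fc_v)\big).
\]
Later times are controlled by \eqref{eq:dom} and $p_t(v,v')^2\leq p_t(v,v)p_t(v',v')$. So $G_{\lambda_n}$ is asymptotically diagonal on $\{v_1,\dots,v_K\}$, and \eqref{eq:cap} gives
\[
\cC_{\lambda_n}(\{v_1,\dots,v_K\})\sim J^{-1}\sum_{i\leq K}m(v_i)\fc_{v_i}.
\]
Let $K\to\infty$, using subadditivity and Lemma~\ref{lem:tail}. Inserting the limits of $w_{v_i}$ and $M$ from Proposition~\ref{prop:moments} gives \eqref{eq:Y}.

For $\theta=1$ we have $\rho(t)\geq e^{-t}$ and $\Psi(s)<s+1$, so $J>1/2$. For $1<\theta<a$ write $\Psi(s)=s+Bs^{1-1/a}$. Plancherel's theorem gives
\[
J=\frac1\pi\int_0^\infty\frac{\de y}{|\Psi(iy)|^2}=\frac a{\pi B^a}\int_0^\infty\frac{x^{1-a}\,\de x}{x^2+2x\cos(\pi/(2a))+1}=\frac{a\cot(\pi/(2a))}{B^a\sin(\pi(a-1))},
\]
which is \eqref{eq:J}.
\end{proof}

\subsection{Trapping at the largest hubs}

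\begin{proof}[Proof of Theorem~\ref{thm:main} for $\varphi<1-2\alpha$]
Here $\theta>a$. As in Section~\ref{sec:notation}, we fix a sequence of graphs along which $w_{v_i}^a/n\to1/\Gamma_i$. We check the conditions of Lemma~\ref{lem:cons} with $s_n=t_n$.

\emph{A heat kernel bound.} Let $\eta$ be as in Lemma~\ref{lem:sharp}. Proposition~\ref{prop:moments} and Markov's inequality, summed over powers of two, give $\pi(V\setminus S(j))\leq Cj^{-\eta}$ for all $j\geq1$. On $S(j)$ we have $\pi(v)\geq cj^{-2\theta/a}$, by (G2) if $j\leq\sqrt n$ and by $m\geq1$ otherwise. Split $\pi(f^2)$ between $S(j)$ and its complement, and use \eqref{eq:super} and $\bar F^2\leq2\pi(|f|)^2+2\pi((f-\bar F)^2)$. This gives
\[
\pi(f^2)\leq Cj^{-\eta}t_n\cE(f)/M+Cj^{2\theta/a}\pi(|f|)^2,\qquad j\geq1.
\]
We apply Nash's argument. Let $f\geq0$ with $\pi(f)=1$, and put $y(t):=\pi((P_{tt_n}f)^2)$. As long as $y\geq2C$, the choice $Cj^{2\theta/a}=y/2$ yields $y'\leq-cy^{1+1/q}$, where $q:=2\theta/(a\eta)$. Hence $y(t)\leq Ct^{-q}$ for $t\leq1$, and by reversibility
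\begin{equation}\label{eq:nash}
P_{tt_n}(v,v')\leq Ct^{-q}\pi(v'),\qquad0<t\leq1.
\end{equation}

\emph{Conditions (i) and (ii).} Each vertex holds at most one walker, so by \eqref{eq:nash}
\[
\e N_{(s+t)t_n}\leq|S(j)|+Ct^{-q}j^{-\eta}\,\e N_{st_n}.
\]
If $\e N_{st_n}\leq k$ with $k$ large, the choices $j=ck$ and $t=Ck^{-\eta/q}$ reduce this bound to $k/2$. These times are summable over powers of two $k$. So $\e N_{\delta t_n}$ is bounded for each $\delta>0$, and a further application of \eqref{eq:nash} gives (ii). By \eqref{eq:super} we have $\tr\leq Ct_n$, which with \eqref{eq:nash} gives $P_{Ct_n}(v,\cdot)\geq\pi/2$. Any two walkers therefore meet within time $Ct_n$ with probability at least $\pi(v_1)^2/4\geq c$. Since $\e N_{t_n}$ is bounded, (i) follows.

\emph{The limit chain.} Put
\[
m_i:=\kappa^\theta\Gamma_i^{-\theta/a},\qquad c_i:=\psi(0)\beta^a(2-a)^{a-1}\Gamma_i^{a-2},\qquad k_i:=\frac{c_i}{c_i+sm_i}.
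\]
Thus $m_i$ and $c_i$ are the limits of $n^{-\theta/a}m(v_i)$ and $t_nn^{-\theta/a}\psi(0)\fc_{v_i}$. By \eqref{eq:star}, the form $t_nn^{-\theta/a}\cE^{s/t_n}(f)$ is at least $1-o(1)$ times
\begin{equation}\label{eq:starform}
\sum_{i\leq K}\big(c_i(f_i-f_0)^2+sm_if_i^2\big),\qquad\text{where }f_i=f(v_i),\ f_0=\bar F.
\end{equation}
Conversely, given $f_0,\dots,f_K$, take $f:=f_0+\sum_i(f_i-f_0)h_i$, where $h_i$ is the minimiser for $\cK_0(v_i)$. The difference of the two sides of \eqref{eq:star} is a nonnegative quadratic form. It vanishes on constants and is $o(\fc_{v_1})$ on each $h_i$, hence also on $f$. So this $f$ attains \eqref{eq:starform}, up to $o(1)$ and the term $s\max_lf_l^2\sum_{i>K}m_i$ for the remaining mass.

Insert both bounds in the formula $\sum\omega(v)\omega(y)g_\lambda(v,y)=\max_f(2\omega(f)-\cE^\lambda(f))$, for a signed measure $\omega$ on finitely many hubs, and let $K\to\infty$. The maximisers for \eqref{eq:starform} are bounded uniformly in $K$, by the maximum principle. Inverting \eqref{eq:starform}, which is the form of a star network, gives
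\begin{equation}\label{eq:resolvent}
\int_0^\infty e^{-st}P_{tt_n}(v_i,v_j)\,\de t\longrightarrow m_j\Big(\frac{\mathbf 1_{i=j}}{c_i+sm_i}+\frac{k_ik_j}{s\sum_lm_lk_l}\Big).
\end{equation}
The functions $t\mapsto\sum\omega(v)\omega(y)p_t(v,y)$ are decreasing and convex. So, by polarisation, $P_{tt_n}(v_i,v_j)$ converges for each $t>0$ to some $\mathsf P_t(i,j)$. No mass is lost, because $\pi(v_i)\to m_i/\sum_lm_l$ and $\pi$ is stationary. Hence $\mathsf P$ is a Markov transition function. Letting $s\to\infty$ in \eqref{eq:resolvent} shows that $\mathsf P_t(i,i)\to1$ as $t\to0$.

\emph{Condition (iii).} Run $k$ independent stationary walks, and kill a walk when it meets a living one of smaller index. If $N$ walks are alive at time $tt_n$, duality gives
\[
\e\big(Z_{tt_n}^k+(1-Z_{tt_n})^k\big)=\e\big(u^N+(1-u)^N\big).
\]
Let $N^{(l)}$ be the number alive if meetings are checked only at multiples of $tt_n/l$. Suppose that each pair meeting by time $tt_n$ is together at the first grid time at or after its first meeting. Then, by induction along the grid, both rules keep exactly the smallest previously living index at each vertex, and so $N=N^{(l)}$.

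By \eqref{eq:cap}, a given pair meets outside $\{v_1,\dots,v_K\}$ by time $tt_n$ with probability at most $e^tt_n\cC_{1/t_n}(V\setminus\{v_1,\dots,v_K\})/M^2$. By Lemma~\ref{lem:tail} this is small for large $K$. After a meeting at $v_i$, both walks are at $v_i$ at the next grid time with probability at least $\mathsf P_{t/l}(i,i)^2-o(1)$. Thus $\lim_l\limsup_n\p(N\neq N^{(l)})=0$. For fixed $l$, the variable $N^{(l)}$ converges in law to its analogue $\mathsf N_k^{(l)}(t)$ for $k$ stationary copies of $\mathsf P$. So (iii) holds, and the limit
\begin{equation}\label{eq:Hk}
H_k(t)=\lim_{l\to\infty}\e\Big(u^{\mathsf N_k^{(l)}(t)}+(1-u)^{\mathsf N_k^{(l)}(t)}\,\Big|\,(\Gamma_i)\Big)
\end{equation}
exists. Lemma~\ref{lem:cons} now gives the convergence, with limiting distribution function $\lim_kH_k$.

It remains to exclude an atom at zero. By duality, $\xi_{tt_n}(v_i)=\xi_0(v_i)$ with probability at least $P_{tt_n}(v_i,v_i)$. Therefore
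\[
\limsup_n\p(T_{\rm cons}\leq tt_n)\leq u^K+(1-u)^K+\sum_{i\leq K}(1-\mathsf P_t(i,i)).
\]
Let $t\to0$ and then $K\to\infty$.
\end{proof}

\begin{thebibliography}{KPKVB10}
\bibitem[AF14]{AF} D. Aldous and J. A. Fill. \emph{Reversible Markov Chains and Random Walks on Graphs}. Unfinished monograph, recompiled 2014.
\bibitem[CCC16]{CCC} Y.-T. Chen, J. Choi and J. T. Cox. On the convergence of densities of finite voter models to the Wright--Fisher diffusion. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016).
\bibitem[CS73]{CS} P. Clifford and A. Sudbury. A model for spatial conflict. \emph{Biometrika} 60 (1973).
\bibitem[FH26]{FH} J. Fernley and C. Hirsch. The voter model on the hyperbolic graph. arXiv:2609.01143.
\bibitem[FO23]{FO} J. Fernley and M. Ortgiese. Voter models on subcritical scale-free random graphs. \emph{Random Structures Algorithms} 62 (2023).
\bibitem[FM08]{FoMa} L. R. G. Fontes and P. Mathieu. K-processes, scaling limit and aging for the trap model in the complete graph. \emph{Ann. Probab.} 36 (2008).
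\bibitem[FM18]{FM} N. Fountoulakis and T. M\"uller. Law of large numbers for the largest component in a hyperbolic model of complex networks. \emph{Ann. Appl. Probab.} 28 (2018).
\bibitem[Gas24]{Gas} L. Gassmann. Ordering and convergence of large degrees in random hyperbolic graphs. arXiv:2404.06383.
\bibitem[HM24]{HM} L. Hartung and C. M\"onch. The mean field stubborn voter model. arXiv:2405.08202.
\bibitem[HOT26]{HOT} C. Hirsch, T. Owada and R. Tong. Stable and Fr\'echet limit theorem for subgraph functionals in the hyperbolic random geometric graph. arXiv:2601.12677.
\bibitem[HHM21]{HHM} R. van der Hofstad, P. van der Hoorn and N. Maitra. Local limits of spatial inhomogeneous random graphs. arXiv:2107.08733.
\bibitem[HL75]{HL} R. Holley and T. M. Liggett. Ergodic theorems for weakly interacting infinite systems and the voter model. \emph{Ann. Probab.} 3 (1975).
\bibitem[JLT14]{JLT} M. Jara, C. Landim and A. Teixeira. Universality of trap models in the ergodic time scale. \emph{Ann. Probab.} 42 (2014).
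\bibitem[KMS23]{KMS} V. Kanade, F. Mallmann-Trenn and T. Sauerwald. On coalescence time in graphs: when is coalescing as fast as meeting? \emph{ACM Trans. Algorithms} 19 (2023).
\bibitem[KM18]{KM} M. Kiwi and D. Mitsche. Spectral gap of random hyperbolic graphs and related parameters. \emph{Ann. Appl. Probab.} 28 (2018).
\bibitem[KSS22]{KSS} M. Kiwi, M. Schepers and J. Sylvester. Cover and hitting times of hyperbolic random graphs. arXiv:2207.06956.
\bibitem[KPKVB10]{KPKVB} D. Krioukov, F. Papadopoulos, M. Kitsak, A. Vahdat and M. Bogu\~n\'a. Hyperbolic geometry of complex networks. \emph{Phys. Rev. E} 82 (2010).
\bibitem[MS19]{MS} T. M\"uller and M. Staps. The diameter of KPKVB random graphs. \emph{Adv. in Appl. Probab.} 51 (2019).
\bibitem[Oli12]{O12} R. I. Oliveira. On the coalescence time of reversible random walks. \emph{Trans. Amer. Math. Soc.} 364 (2012).
\bibitem[Oli13]{O13} R. I. Oliveira. Mean field conditions for coalescing random walks. \emph{Ann. Probab.} 41 (2013).
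\bibitem[SAR08]{SAR} V. Sood, T. Antal and S. Redner. Voter models on heterogeneous networks. \emph{Phys. Rev. E} 77 (2008).
\end{thebibliography}

\appendix

\section{Local limit and degree moments}

This appendix contains the laws of large numbers used above. The local limit is due to \cite{FM,HHM}, and the orders of the moments are in \cite{FH}. Related limit theorems for large degrees and subgraph counts are in \cite{Gas,HOT}. We include proofs because we need the constants, and versions on short arcs.

\begin{lemma}[Local limit on an arc]\label{lem:local}
Let $\Phi(v)$ be a bounded function of a ball of fixed radius about $v$, let $q<a$, and let $I$ be deterministic arcs with $|I|\to\infty$. Then
\[
\frac1{|I|}\sum_{v\in V\text{ over }I}\Phi(v)\de(v)^q\longrightarrow\e\big(\Phi(o)\de(o)^q;\,o\leftrightarrow\infty\big)\quad\text{in }L^1.
\]
Weights above any threshold tending to infinity contribute $o(1)$. Both statements persist if a vertex of weight $w\asymp n^{1/a}$ is added at distance $\gg w$ from $I$.
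\end{lemma}

\begin{proof}
Under the Palm law the degree of a vertex of weight $w'$ is Poisson with mean $O(w')$, so its $q$th moment is $O(w'^{\,q})$ for $q\geq0$. This gives uniform integrability and the assertion about large weights, and reduces the proof to $q=0$.

Such a vertex has on average $O(w'k^{1-a})$ neighbours of weight above $k$. By induction on the radius, its ball lies with probability close to one in a window of bounded length and bounded weights. In that window the graph converges in total variation to $\cG_\infty$, by \eqref{eq:adj}, and the added vertex has no neighbour there. Disjoint windows are independent. Mecke's formula for the first two moments therefore gives the law of large numbers for local functions summed over all vertices over $I$.

By Lemma~\ref{lem:reach}, for a dyadic length $\ell\in[k,2k)$, an $\ell$-regular vertex lies in $V$ exactly when its component has more than $12k$ vertices. This condition is local, and the proportion of irregular vertices vanishes as $k\to\infty$.
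\end{proof}

For large fixed $\ell$, a positive proportion of all vertices lie in tiles of full arcs of length about $\ell$ with full ancestors. These vertices belong to $V$, so $\bar m>0$.

\begin{proposition}[Degree moments]\label{prop:moments}
If $q<a$, then $M_q/n\to\e(\de(o)^q;\,o\leftrightarrow\infty)$ in probability.

Also $M_a\sim\kappa^an\log n$, and for small $\varepsilon$ the weights below $n^\varepsilon$ contribute a proportion $a\varepsilon+o(1)$. For fixed $b$, every dyadic arc $I$ of length $L\geq n/\log^bn$ satisfies
\begin{equation}\label{eq:arcmass}
(1-o(1))\kappa^aL\log n\leq\sum_{v\in V\text{ over }I,\ w_v^a\leq L}\de(v)^a\leq CL\log n.
\end{equation}

If $q>a$, then $M_q/n^{q/a}\to\kappa^q\Sigma(q/a)$ in distribution, jointly with $(w_{v_i}^a/n)_i\to(1/\Gamma_i)_i$. The weights below $s$ contribute $O(ns^{q-a})$ to $M_q$ in expectation.
\end{proposition}

\begin{proof}
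The case $q<a$ is Lemma~\ref{lem:local}. The values $n/w_v^a$ form a Poisson process whose intensity tends to Lebesgue measure. Together with (G2) and the Palm moment bound in the last proof, this gives the case $q>a$.

Let $q=a$. Vertices of weight at least $\ell_0$ belong to $V$ by \eqref{eq:tileadj}. By (G1), (G2) and integration by parts, the vertices over an arc $I$ with $s_0\leq w_v^a\leq s_1$ contribute
\[
(1+o(1))\kappa^a|I|\log(s_1/s_0)+O(|I|),\qquad\ell_0^a\leq s_0\leq s_1\leq|I|/\log^2n.
\]
For $I=\T$, the weights outside this range contribute $O(n\log\log n)$ in expectation. This proves the statements about $M_a$ and the lower bound in \eqref{eq:arcmass}.

For the upper bound write $\de(v)\leq Cw_v+X_v$, where under the Palm law $X_v\geq0$ has an exponential tail uniformly in $w_v$. By (G1), summed over weight classes, the terms $w_v^a\leq L$ total $O(L\log n)$ over $I$. So do the terms $X_v^a\leq\log n$. The remaining terms $X_v^a$, summed over the whole graph, have mean $O(n\exp(-c(\log n)^{1/a}))=o(L)$, and Markov's inequality completes the proof.
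\end{proof}

\end{document}
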